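\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}[1]{\mathbf{#1}}
\begin{document}

\title{Broken leg symmetry and soft singlets in the Kagom\'e strips:
A study through reflection positivity and strong coupling bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pati and Singh reported a phase of the spin-half Kagom\'e strip with a spin gap
and gapless singlets. They asked whether it is reached by weakly coupling
five-spin blocks, each carrying a spin and a pseudospin. Here we treat the weakly
coupled blocks rigorously and find that it is not. The pseudospins have long-range
order, which breaks the symmetry between the two outer chains, and a singlet lies
exponentially close to the ground state. On long strips the spin gap, measured in
units of the interblock coupling, vanishes with that coupling. In the two
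neighbouring regimes of the block the order is absent. When the interblock
couplings alternate, we prove that the spin gap stays open along a path on which
the gap to singlets of the ground state's own symmetry closes. The main tool is a
Peierls argument that requires neither positive weights nor a gap in the spin
sector.
\end{abstract}

\maketitle

Finite clusters of the spin-half Kagom\'e antiferromagnet have many singlet states
below their lowest triplet \cite{clusters}. Whether such singlets can become
gapless while the spin gap survives is a long-standing question, and narrow strips
of the lattice are a natural place to ask it.

Azaria et al.\ \cite{azaria} argued by field theory that the three-chain strip has
a spin gap, gapless singlets and no broken symmetry. Pati and Singh \cite{ps}
supported this picture with the density matrix renormalization group (DMRG). On
much longer isotropic strips, White and Singh \cite{ws} later found a dimerized
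state with a small spin gap and a larger singlet gap. Morita et al.\ \cite{morita}
studied the strip with three independent couplings in a field, again by DMRG, and
found magnetization plateaus that break lattice symmetries. (The gapless phase of
Ref.~\cite{aghaei} belongs to a different strip, with three sites per cell.) We
know of no rigorous determination of a zero-field phase of the five-site strip.

Pati and Singh also proposed a strong coupling approach. In a window of couplings,
each five-spin block has a spin half and an Ising pseudospin. Diagonalizing a
truncated effective Hamiltonian on up to ten blocks suggested a spin gap. They
left open whether this phase breaks a symmetry, and whether it is the phase of
Azaria et al.

We answer both questions for small interblock coupling and all lengths that are
multiples of four. The phase breaks the symmetry between the outer chains, so it
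is not the phase of Azaria et al., and it has no spin gap at first order in the
coupling. We then show that a strip with alternating interblock couplings does
have a closing singlet gap inside an open spin gap. The proofs use no numerical
input.

The strip is a ring of $N$ blocks, with $N$ a multiple of four. A block has a
middle spin $\bv m$ and, on each outer chain $a=1,2$, a left spin $\bv l_a$ and a
right spin $\bv r_a$. With $\bv T_a=\bv l_a+\bv r_a$, the Hamiltonian is
\begin{equation}
\begin{gathered}
H=\sum_x(h_x+\ep_xV_x),\qquad V_x=\sum_a\bv r_{a,x}\cdot\bv l_{a,x+1},\\
h=\bv m\cdot(\bv T_1+\bv T_2)+J(\bv l_1\cdot\bv r_1+\bv l_2\cdot\bv r_2)+\text{const}.
\end{gathered}
\label{H}
\end{equation}
The constant makes the lowest eigenvalue of $h$ zero. We take $J,\ep>0$, with
$\ep_x=\ep$ for even $x$ and $\ep_x=\rho\ep$ for odd $x$, where $0<\rho\le1$. The
uniform strip has $\rho=1$. The DMRG study of Ref.~\cite{ps} has
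$J=\ep=1/\lambda$, and its strong coupling family $H_0+cH_1$ has $J=(3+c)/4$ and
$\ep=cJ_\parallel$.

A block has ten multiplets. They are labelled by the spins $t_a\in\{0,1\}$ of
$\bv T_a$, the spin $T$ of $\bv T_1+\bv T_2$, and the total spin $S$. Up to a
constant, the energy is $J(t_1+t_2)+T/2$ for $S=T+1/2$, and
$J(t_1+t_2)-(T+1)/2$ for $S=T-1/2$. The lowest level is the quartet with $T=2$
when $J<1/2$, and the doublet with $t_1=t_2=0$ when $J>1$. For $1/2<J<1$ it
consists of two doublets, $(t_1,t_2)=(1,0)$ and $(0,1)$, which we call $+$ and
$-$. In each case the gap $g$ of the block is the distance from $J$ to
$\{1/2,1\}$. Our small parameter is $\eta=\ep/g$.

Let $P_\pm$ project on the two doublets, and let $\bv s$ be their spin. Then
\begin{equation}
P_+\bv l_1P_+=\tfrac23\bv sP_+,\qquad P_+\bv l_2P_+=0,\qquad P_+\bv l_aP_-=0 .
\label{proj}
\end{equation}
The same holds with $\bv r$ for $\bv l$, and with the chains and the signs both
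interchanged. The projection of $V_x$ is therefore
$\frac49\bv s_x\cdot\bv s_{x+1}$ for equal labels and zero for opposite labels.
This is the first order Hamiltonian of Ref.~\cite{ps}.

We call the eigenvalue of the interchange of the two chains the \emph{parity}. The
order parameter is the spin-scalar, parity-odd operator
\[
D=\bv l_1\cdot\bv r_1-\bv l_2\cdot\bv r_2=t_1-t_2 .
\]
Let $E_0$ be the ground state energy. The spin gap $\Delta$ is the lowest energy
with $S^z_{\rm tot}=1$, minus $E_0$. The gap to singlets with the parity of the
ground state is denoted by $\Delta_0$.

\medskip\noindent\textbf{Theorem.}
\emph{The ground state $\psi$ of (\ref{H}) is a nondegenerate singlet. There are
$\eta_0,\gamma,C>0$, depending only on $\rho$, such that the following hold for
$\eta\le\eta_0$ and all $N$.}
\begin{itemize}
\item[(i)] \emph{If $1/2<J<1$, then $\langle D_xD_y\rangle\ge1-C\eta^\gamma$ for
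all $x,y$. A singlet of the opposite parity lies within $C\ep e^{-N/4}$ of the
ground state.}
\item[(ii)] \emph{If $J<1/2$ or $J>1$, then
$|\langle D_xD_y\rangle|\le(C\eta^\gamma)^{|x-y|}$.}
\item[(iii)] \emph{If $1/2<J<1$ and $\rho=1$, then
$\Delta\le C\ep\,(\eta^\gamma+N^{-1/5})$.}
\end{itemize}
\emph{There are also absolute constants $\rho_0,\eta_1,c_0>0$ with the following
property.}
\begin{itemize}
\item[(iv)] \emph{Let $1/2<J<1$ and $\eta\le\eta_1$, and let $N$ be a multiple of
eight. Then $\Delta\ge c_0\ep$ for every $0\le\rho\le\rho_0$, while
$\min_{0\le\rho\le\rho_0}\Delta_0\to0$ as $N\to\infty$.}
\end{itemize}

Two things stand in the way of a proof of (i). The pseudospins flip at second
order, and the energy that aligns them comes from a gapless spin chain. Quantum
Pirogov--Sinai theory \cite{qps}, and the recent results on gapless magnets in
Ref.~\cite{yin}, start from an ordered classical model, which we lack here.
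Frustration also makes the path weights signed.

We use the fact that the strip is reflection positive between blocks, whatever the
frustration inside them, as Lieb and Schupp observed for the checkerboard
\cite{lieb}. We combine the chessboard method of Fr\"ohlich and Lieb \cite{fl}
with a bond expansion \cite{an}. The spatial transfer operator below is adapted
from Sec.~3 of Ref.~\cite{haldane}. What we add are bounds on space-time defects
of the pseudospin, and an inclusion--exclusion that replaces the union bound of
the Peierls argument.

The bounds will be needed for blocks and later for pairs of blocks, so we state
them for a ring of $N$ \emph{units}, coupled as in (\ref{H}) through their end
spins. A unit has at most $2^{10}$ states and a rotation invariant Hamiltonian $h$
with lowest eigenvalue zero. Averaging $H$ over products of ground states of $h$
gives $E_0\le0$. Let $\vartheta$ be time reversal combined with the left-right
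mirror of the unit. It is antiunitary, commutes with $h$, and sends
$\bv l_a\to-\bv r_a$ and $\bv r_a\to-\bv l_a$.

The states of a unit are split into orthogonal subspaces, its \emph{labels}, which
are invariant under $h$, $\vartheta$ and rotations. Certain labels are
\emph{good}, and their total projector $P$ satisfies $h\ge g(1-P)$. For a block,
the labels are the ten multiplets and the good ones are the lowest. Except for
blocks with $1/2<J<1$ there is just one good label, written $+$.

Write $V_x=\sum_ir^i_xl^i_{x+1}$, where $i$ runs over the six choices of chain and
spin component, and expand $Z=\Tr e^{-\beta H}$ in the couplings. A term assigns
to each bond a finite set $\omega_x$ of \emph{vertices}, which are times in
$[0,\beta]$ marked by an index $i$. These are integrated with the finite measure
$\mu_x=\ep_x^{|\omega|}d\omega$. Between successive vertices on a unit we insert
the sum of its label projectors. A \emph{history} consists of the vertices and of
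a label for every unit at every time. Its weight is the product over units of
\begin{equation}
(-1)^{|\omega_x|}\operatorname{tr}\bigl[\text{time-ordered product}\bigr].
\label{weight}
\end{equation}
The product contains $l^i$ at the vertices of $\omega_{x-1}$ and $r^i$ at those of
$\omega_x$. For each intervening interval of length $\theta$ it contains
$e^{-\theta h}$ times the label projector. The expansion converges absolutely. We
write $\langle\cdot\rangle_\beta$ for the sum over histories divided by $Z$. It is
not a probability average.

Put $\beta=M\tau$ and cut time into $M$ closed slabs of thickness $\tau$. A
\emph{cell} $u=(x,k)$ is unit $x$ during slab $k$. Set $\xi_u=\pm$ if the label is
$\pm$ throughout the cell, and $\xi_u=0$ otherwise. Call $u$ \emph{bad} if
$\xi_u=0$, or if $u$ and its right neighbour carry opposite signs, which we call a
\emph{wall}. Let $b_u$ be the indicator that $u$ is bad.

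An \emph{insertion} $W$ is a product of one-unit operators of norm at most one,
placed at multiples of $\tau$. Each must commute with $\vartheta$ and with the
label projectors. Examples are $D_x(t)D_y(0)$ and $e^{i\pi S^z_{\rm tot}}$.
Finally, define
\begin{equation}
\begin{gathered}
q_0=e^{3\ep\tau}\bigl[2\bigl(e^{-g\tau}+6\ep/g+9\ep^2\tau/g\bigr)\bigr]^{1/2},
\qquad q_1=e^{-2G\ep\tau/9},\\
G=\sqrt{(1-\rho/4)^2+3\rho^2/16}-(1-\rho/4)>0 .
\end{gathered}
\label{q}
\end{equation}
Let $q=\max(q_0,q_1)$ if there are two good labels, and $q=q_0$ otherwise.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $M\ge20$, $q\le1/2$ and $p=3\sqrt{2q}$. For every insertion $W$ and
every set $U$ of cells,
$\bigl|\langle W\prod_{u\in U}b_u\rangle_\beta\bigr|\le p^{|U|}$.}

\medskip\noindent\emph{Proof.}
Each $b_u$ is a sum of at most three indicators, for a zero and for the two kinds
of wall. The product is thus a sum of at most $3^{|U|}$ terms, each of which
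vanishes or prescribes $\xi$ on certain cells. Fix one term. Of the two ways of
grouping the units into adjacent pairs, choose one that puts at least half of the
prescribed walls inside pairs. Call a slab of a pair \emph{marked} if its
prescription contains a zero or two opposite signs. At least $|U|/2$ are marked,
so it suffices to gain a factor $2q$ from each.

The term has the form $\langle\prod_xF_x\rangle_\beta$, where $F_x$ collects the
prescriptions and insertions on unit $x$. Let $k_F(\omega,\omega')$ be the sum of
(\ref{weight}) over the labels allowed by $F$, with the insertions included.
Conjugating by $\vartheta$ inside the trace conjugates its value, exchanges $l$
and $r$, and gives one minus sign per vertex. Hence
\[
\overline{k_F(\omega,\omega')}=k_F(\omega',\omega).
\]
This bounded kernel defines a Hilbert--Schmidt operator from $L^2(\mu_x)$ to
$L^2(\mu_{x-1})$. Its adjoint is the operator of a neighbouring unit with the same
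$F$. Now $Z\langle\prod_xF_x\rangle_\beta$ is the trace of the product of these
$N$ operators. H\"older's inequality for Schatten norms, applied to the $N/2$
pairs, gives
\begin{equation}
\Bigl|\Bigl\langle\prod_xF_x\Bigr\rangle_\beta\Bigr|
\le\prod_{\text{pairs }(F,F')}
\langle FF'F'F\,FF'F'F\cdots\rangle_\beta^{2/N},
\label{chess}
\end{equation}
where the pattern is repeated around the ring.

Each expectation on the right equals $Z^{-1}\Tr(O_M\cdots O_1)$. Here $O_k$ is the
part of the expansion of $e^{-\tau H}$ that obeys the repeated prescription of
slab $k$, multiplied by the repeated insertion. A second use of H\"older's
inequality bounds this by $\prod_k(\|O_k\|_MZ^{-1/M})$, where $\|\cdot\|_M$ is the
Schatten norm. The insertions do not increase any norm, and we drop them. We claim
that
\begin{equation}
\|O_k\|_M\le Z^{1/M}\quad\text{(unmarked)},\qquad
\|O_k\|\le q^{N/2}e^{-\tau E_0}\quad\text{(marked)}.
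\label{slab}
\end{equation}
The second bound implies
$\|O_k\|_M\le2^{10N/M}q^{N/2}Z^{1/M}\le(2q)^{N/2}Z^{1/M}$. With (\ref{chess}),
the claim therefore proves the lemma.

If no zero is prescribed, then $O_k=\Pi e^{-\tau\Pi H\Pi}\Pi$, where $\Pi$
projects on the prescribed labels. The first bound in (\ref{slab}) follows from
the min-max principle.

If opposite signs are prescribed, the repeated pattern is $++--++--\cdots$. By
(\ref{proj}), $\Pi H\Pi$ then describes $N/2$ decoupled dimers, and it is at least
$-\ep N/6$. For comparison, give every block the label $+$, and put successive
groups of four spins in the lowest singlet of
$\bv s_1\cdot\bv s_2+\rho\,\bv s_2\cdot\bv s_3+\bv s_3\cdot\bv s_4$. The matrix of
this operator on the two singlets has diagonal entries $-3/2$ and $(1-\rho)/2$,
and off-diagonal entry $\sqrt3\rho/4$. Its lowest eigenvalue is $-3/2-G$. Bonds
between groups have zero expectation, so $E_0\le-\ep N/6-G\ep N/9$. This gives
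(\ref{slab}) with $q_1$.

Suppose finally that a zero is prescribed. Then $N/2$ or $N$ units have $\xi=0$,
equally many at even and odd positions. For fixed vertices, $O_k$ is a tensor
product of one-unit operators. Consider a unit met by $\nu$ vertices, which divide
the slab into intervals $\theta_0,\dots,\theta_\nu$. If it is unconstrained or has
a prescribed sign, its operator has norm at most $2^{-\nu}$.

By (\ref{proj}), no vertex turns $+$ into $-$. The operator of a unit with $\xi=0$
is therefore the unconstrained product minus the product with $P$ in every
interval. Splitting this difference according to the first interval spent outside
$P$ bounds its norm by $2^{-\nu}\phi$, where
\[
\phi=\min\Bigl(2,\sum_je^{-g\theta_j}\Bigr).
\]
Each vertex brings a factor at most $\ep/4$ for each of its six marks. Thus
\[
\|O_k\|\le e^{3\ep\tau N/2}\;\mathbb E\prod_{x:\,\xi=0}\phi_x ,
\]
where $\mathbb E$ refers to independent Poisson processes of rate $3\ep/2$ on the
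bonds. A unit sees the rate $3\ep$, so
\[
\mathbb E\phi^2\le2\,\mathbb E\phi\le2\bigl(e^{-g\tau}+6\ep/g+9\ep^2\tau/g\bigr)\le1 .
\]
The three terms come from the absence of vertices, the two end intervals, and the
interior intervals. Distinct even units share no bond, and neither do distinct odd
units. The Cauchy--Schwarz inequality between the two classes gives
$\mathbb E\prod\phi_x\le(\mathbb E\phi^2)^{N/4}$. Hence $\|O_k\|\le q_0^{N/2}$,
which proves (\ref{slab}) because $E_0\le0$. \hfill$\square$

\medskip
From now on a set of cells is \emph{connected} if it is so under horizontal,
vertical and diagonal steps. A given cell belongs to at most $(8e)^n<22^n$
connected sets of size $n$. We write $\zeta=44p$.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $\mathcal K$ be a family of nonempty connected sets, such that every
connected set containing a member is itself a member. Let $\chi$ be the indicator
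that the set of bad cells contains a member of $\mathcal K$. Under the hypotheses
of Lemma 1,}
\[
|\langle W\chi\rangle_\beta|\le\exp\Bigl(\sum_{K\in\mathcal K}(2p)^{|K|}\Bigr)-1 .
\]

\noindent\emph{Proof.}
Regard $\chi$ as a function of the bad set. M\"obius inversion gives
\[
\chi=\sum_Uc(U)\prod_{u\in U}b_u,\qquad
c(U)=\sum_{U'\subset U}(-1)^{|U\setminus U'|}\chi(U').
\]
Clearly $c(\emptyset)=0$ and $|c(U)|\le2^{|U|}$. Suppose a connected component of
$U$ is not in $\mathcal K$. Then no member of $\mathcal K$ inside $U$ meets that
component. Adding or removing one of its cells leaves $\chi(U')$ unchanged, so
$c(U)=0$. Only sets $U$ with all their components in $\mathcal K$ remain. By
Lemma 1 their total contribution is at most
$\prod_{K\in\mathcal K}(1+(2p)^{|K|})-1$. \hfill$\square$

\medskip
For blocks we choose $\ep\tau=\frac17\ln(1/\eta)$. For small $\eta$, Eq.~(\ref{q})
then gives $q_0\le C\eta^{1/14}\sqrt{\ln(1/\eta)}$ and $q_1=\eta^{2G/63}$.
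Therefore
\begin{equation}
\zeta\le C\eta^\gamma
\label{zeta}
\end{equation}
for some $\gamma>0$, and we take $\eta_0$ small enough that $\zeta$ is small.
Here and below $C$ may change from line to line.

We first establish that the ground state is unique, by Lieb's argument
\cite{lieb}. Cut the ring at two opposite bonds, and identify one half with the
conjugate of the other by the mirror and time reversal. A state becomes a matrix
$\Psi$, on which $H$ acts as
\[
\Psi\mapsto H'\Psi+\Psi H'-\sum_jB_j\Psi B_j .
\]
Here $H'$ is the Hamiltonian of one half, and the $B_j$ are positive multiples of
the components of its end spins. The ground space is spanned by Hermitian
matrices. In an eigenbasis of such a $\Psi$ one sees that
$\Tr(\Psi B_j\Psi B_j)\le\Tr(|\Psi|B_j|\Psi|B_j)$. So $|\Psi|$, and with it
$|\Psi|+\Psi$, lies in the ground space.

If a ground state $\Psi\ge0$ annihilates a vector $\varphi$, the eigenvalue
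equation gives first $\Psi B_j\varphi=0$ and then $\Psi H'\varphi=0$. Its kernel
is thus invariant under the algebra generated by $H'$ and the $B_j$. This algebra
contains all operators on $\bv l_1,\bv l_2$ of the first block. It therefore
contains the coefficients $\bv m+J\bv r_a$ of these spins in $H'$. Since
$[m^x+Jr_1^x,m^y+Jr_2^y]=im^z$, and cyclically, it contains $\bv m$ and $\bv r_a$.
The coefficient of $\bv r_a$ in $H'$ next gives $\bv l_a$ of the second block.
Continuing, we obtain the full matrix algebra.

It follows that every Hermitian ground state is a definite matrix. Two definite
matrices cannot be orthogonal, so the ground state is unique, and hence a singlet.
The argument with a single cut applies to an isolated pair of blocks, which covers
$\rho=0$. In particular $\langle D_x\rangle=0$.

We next consider the correlations for $1/2<J<1$. Let $M\ge N$, let $u$ and $v$ be
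cells in the same row or column, and let $\Gamma$ be a shortest straight segment
joining them. Write $D_u$ for $D$ inserted at the beginning of $u$. If a path of
horizontal and vertical steps joins $u$ to $v$ and has no bad cell, then $\xi$ is
constant along it and $D_uD_v=1$. Otherwise we claim that the bad set contains a
connected set $K$ with a cell $z\in K\cap\Gamma$ such that
\begin{equation}
4|K|\ge\min\bigl(N,\operatorname{dist}(z,\{u,v\})\bigr).
\label{contour}
\end{equation}

If $u$ is bad, take $K=\{u\}$. If not, consider all cells reachable from $u$ by
such paths. The boundary of this set is a union of simple loops on the dual
lattice, and $\Gamma$ crosses one of them an odd number of times. Let $\ell$ be
its length. The bad cells bordering this loop form a connected set $K$ with
$4|K|\ge\ell$, and $K$ contains a cell $z$ of $\Gamma$. If $\ell<N$, the loop is
contractible and encloses $u$ or $v$, so
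$\operatorname{dist}(z,\{u,v\})\le\ell$. This proves the claim.

Let $\mathcal K$ consist of the connected sets that obey (\ref{contour}) for some
$z\in K\cap\Gamma$. Then $1-D_uD_v=(1-D_uD_v)\chi$ on every history, and Lemma 2
gives
\begin{equation}
|1-\langle D_uD_v\rangle_\beta|\le2(e^\Sigma-1),\qquad
\Sigma=\sum_{n\ge1}(8n+2)\zeta^n+|\Gamma|\sum_{n\ge N/4}\zeta^n .
\label{peierls}
\end{equation}
At equal times $|\Gamma|\le N$, so $\Sigma\le C\zeta$. Letting $M\to\infty$ proves
the long-range order in (i). The same proof works with $P_+-P_-$ in place of $D$.
The probability $\kappa$ that two neighbouring blocks are not both $+$ or both $-$
in the state $\psi$ therefore satisfies
\begin{equation}
\kappa\le C\eta^\gamma .
\label{kappa}
\end{equation}

For $J<1/2$ or $J>1$, the interchange of the chains acts as the identity on the
good multiplet. Consequently $PDP=0$, $P\bv l_1P=P\bv l_2P$ and
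$P\bv r_1P=P\bv r_2P$. A history contributes to $\langle D_uD_v\rangle_\beta$ only
if $u$ is bad. Suppose $v$ is not in the connected component $\mathcal C$ of bad
cells containing $u$. Interchange the chains in all labels on $\mathcal C$ and in
all vertices touching $\mathcal C$.

The adjacent good cells are unaffected, by the identities just stated. Each
vertical stretch of $\mathcal C$ is conjugated by the interchange. Such a stretch
either begins and ends in the good multiplet or closes around the time circle, so
the trace is unchanged. This involution preserves the weight and the bad set, and
reverses the sign of $D_uD_v$. These histories therefore cancel. We can apply
Lemma 2 to the connected sets containing both $u$ and $v$. The exponent is at most
$\sum_{n>|x-y|}\zeta^n$, and (ii) follows from (\ref{zeta}).

We come now to the excitations, with $1/2<J<1$. In (\ref{peierls}), separate $u$
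and $v$ by the time $t=\tau\lceil e^{N/4}\rceil$. We still have
$\Sigma\le C\zeta$, and the limit $M\to\infty$ gives
\[
\langle\psi|D_xe^{-t(H-E_0)}D_x|\psi\rangle\ge\tfrac12 .
\]
The vector $D_x\psi$ is a singlet of the opposite parity, with norm at most one.
That sector thus has an eigenvalue at most $E_0+(\ln2)/t$. Since $\tau\ge1/\ep$
for small $\eta$, this completes (i).

To bound the spin gap, let $\rho=1$ and $V=\sum_xV_x$, and let $\bv S_x$ be the
total spin of block $x$. Suppose $Y$ is a Hermitian component of a vector operator
and commutes with every $h_x$. Then $Y\psi$ has spin one, and
\begin{equation}
(\Delta/\ep)\|Y\psi\|^2\le\langle Y[V,Y]\rangle=\tfrac12\langle[Y,[V,Y]]\rangle .
\label{sma}
\end{equation}
For $A=\sum_xf_xS^z_x$, the right side is at most
$\frac12\sum_x(f_{x+1}-f_x)^2$. Taking $A=S_0^z$ shows that
$\delta=\Delta/(4\ep)$ is at most one. Let $\bv S_{[1,n]}$ be the spin of $n<N$
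consecutive blocks. Taking $f$ to be an indicator gives
\begin{equation}
\|S^\alpha_{[1,n]}\psi\|^2\le1/\delta,\qquad
v_n\equiv\langle\bv S_{[1,n]}^2\rangle\le3/\delta .
\label{var}
\end{equation}
For odd $n$ the spin is half-integral, so $v_n\ge3/4$.

We remark that (\ref{var}) holds for all $J$ and $\ep$. Aizenman, Goldstein and
Lebowitz \cite{agl} showed that a stationary sequence of half-odd-integer charges
with mean zero and bounded variance of its partial sums has a nontrivial periodic
factor. By their theorem, a uniform strip with a spin gap must break translation
symmetry. This agrees with Ref.~\cite{ws}, and it is the reason for doubling the
cell in (iv).

To prove (iii), we use the Yangian generator of the Heisenberg chain
\cite{bernard},
\[
Y=\sum_{1\le x<y\le n}(\bv S_x\times\bv S_y)^z,\qquad 2\le n\le N/2 .
\]
For spins one half,
$[\bv s_1\cdot\bv s_2,\bv s_1]=i\,\bv s_1\times\bv s_2$ and
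$[\bv s_1\cdot\bv s_2,\bv s_1\times\bv s_2]=-\frac i2(\bv s_1-\bv s_2)$. Also, a
bond commutes with the sum of its two spins. The interior bonds therefore
telescope:
\begin{equation}
\Bigl[\sum_{x=0}^n\bv s_x\cdot\bv s_{x+1},Y\Bigr]
=i\Bigl(\tfrac12(\bv s_n-\bv s_1)+(\bv s_1\times\bv s_0)\times\bv S_{[2,n]}
+\bv S_{[1,n-1]}\times(\bv s_n\times\bv s_{n+1})\Bigr)^z .
\label{yang}
\end{equation}
Let $\Pi$ project on the states in which blocks $0,\dots,n+1$ are all $+$ or all
$-$. It commutes with every $\bv S_x$, and $\|(1-\Pi)\psi\|^2\le(n+1)\kappa$.
Equations (\ref{proj}), (\ref{var}) and (\ref{yang}) give
\[
\|\Pi[V,Y]\Pi\psi\|\le\tfrac49\bigl(\tfrac12+2\delta^{-1/2}\bigr)\le2\delta^{-1/2}.
\]
Since $\|Y[V,Y]\|\le Cn^4$, we may replace $\psi$ by $\Pi\psi$ in the middle term
of (\ref{sma}) and obtain
\[
\delta\|Y\psi\|^2\le2\delta^{-1/2}\|Y\psi\|+Cn^{9/2}\kappa^{1/2}.
\]
The last term is at most one when $n\le n_*=\min(N/2,\kappa^{-1/9}/C)$. For these
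$n$ it follows that $\|Y\psi\|\le3\delta^{-3/2}$.

Now take $f_x=\min(x,2n-x)$ for $0\le x\le2n$, and $f_x=0$ elsewhere. Then
$\|A\psi\|^2\le n/\delta$. Direct commutation and rotation invariance give
$\langle[A,Y]\rangle=-\frac{2i}3w_n$, where
\[
w_n=\sum_{1\le x<y\le n}(y-x)\langle\bv S_x\cdot\bv S_y\rangle
=\sum_{k=1}^{n-1}\langle\bv S_{[1,k]}\cdot\bv S_{[k+1,n]}\rangle
=\frac{n-1}2v_n-\sum_{k=1}^{n-1}v_k .
\]
Hence $|w_n|\le3\|A\psi\|\,\|Y\psi\|\le9\sqrt n\,\delta^{-2}$ for $n\le n_*$. The
averages $a_n=\sum_{k\le n}v_k/[n(n+1)]$ satisfy
\[
a_n-a_{n-1}=\frac{2w_n}{n^3-n},\qquad
\frac3{8(n+1)}\le a_n\le\frac3{\delta(n+1)} .
\]
Summing the differences, we find for $n<n'\le n_*$ that
\[
\frac3{8(n+1)}\le\frac3{\delta(n'+1)}+C\delta^{-2}n^{-3/2}.
\]
Choose $n=\lceil C'\delta^{-4}\rceil$, with $C'$ so large that the last term is at
most $1/[8(n+1)]$. Either $n_*<n+1$, or the inequality applies with
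$n'=\lfloor n_*\rfloor$ and gives $n'+1\le12(n+1)/\delta$. In both cases
$n_*\le C\delta^{-5}$, that is, $\delta\le C(N^{-1/5}+\kappa^{1/45})$. By
(\ref{kappa}), this is (iii) after $\gamma$ is decreased.

It remains to treat the alternating strip. As the unit we now take two blocks
joined by a bond of strength $\ep$. On their sixteen lowest states, the projection
of $V_x$ has the eigenvalue $-1/3$ on two singlets, and it is nonnegative on all
states of nonzero spin. The lowest singlet of $h_x+h_{x+1}+\ep V_x$ therefore has
energy at most $-\ep/3$. Consider a normalized state of nonzero spin whose
component outside the sixteen states has norm $y$. Since $\|V_x\|\le3/2$, its
energy is at least
\[
-3\ep y+(g-3\ep/2)y^2\ge-\ep/12\qquad(\eta\le1/30).
\]
We use two labels, a good one containing all singlets of the unit and another
containing the remaining states. After subtracting the lowest energy of the unit,
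the lemmas apply to the $N/2$ units with $(\ep,g)$ replaced by $(\rho\ep,\ep/4)$.
For $\tau=\tau_0/\ep$ they have
\[
q_0=e^{3\rho\tau_0}\bigl[2\bigl(e^{-\tau_0/4}+24\rho+36\rho^2\tau_0\bigr)\bigr]^{1/2}.
\]
Choose $\tau_0$ large and then $\rho_0$ small, so that $\zeta\le1/e$ for all
$\rho\le\rho_0$.

A spin operator has no matrix elements between singlets. Vertices can therefore
occur only between two bad cells. Resolve each unit further into eigenstates of
$S^z$. Good cells have $S^z=0$, and a vertex summed over its marks conserves the
$S^z$ of the two units it joins. The total $S^z$ of each connected component of
bad cells is thus constant in time. It vanishes if the component misses a slab.

Let $\mathcal K$ consist of the connected sets that meet every slab. We have shown
that $1-e^{i\pi S^z_{\rm tot}}$ vanishes on all contributing terms with $\chi=0$.
A member of $\mathcal K$ has at least $M$ cells and meets the first slab, so for
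large $M$ Lemma 2 gives
\[
2Z^{-1}e^{-M\tau(E_0+\Delta)}
\le\langle1-e^{i\pi S^z_{\rm tot}}\rangle_\beta\le CN\zeta^M .
\]
Letting $M\to\infty$ yields $\Delta\ge\ep/\tau_0$ for $0<\rho\le\rho_0$. By
continuity this holds at $\rho=0$ as well.

For the singlet gap we use quasi-adiabatic continuation (Ref.~\cite{qac}, Secs.~2
and 4 of the second paper). For each $d>0$ and each smooth path of finite-range
Hamiltonians, it provides a unitary flow generated by
$\int F_d(t)e^{itH}(\partial_\rho H)e^{-itH}dt$, where $F_d$ is a fixed, rapidly
decaying function. The flow transports the ground state whenever the gap is at
least $d$. With or without a gap, it maps a local operator to one that can be
approximated in norm within distance $R$ of its support. The error tends to zero
as $R\to\infty$, uniformly in $N$. Our generator preserves spin and parity, so the
transport statement may be applied within the sector of $\psi$, where the gap is
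$\Delta_0$.

Take $\eta_1\le1/30$ so small that (i) gives $\langle D_xD_y\rangle\ge1/2$ at
$\rho=\rho_0$. Suppose that, along a sequence $N\to\infty$, we had
$\Delta_0\ge d>0$ on all of $[0,\rho_0]$. The ground state at $\rho=0$ is a
product over units, and the flow would carry it to the ground state at $\rho_0$.
In the latter state we would then have
$\langle D_0D_{N/2}\rangle-\langle D_0\rangle\langle D_{N/2}\rangle\to0$. Since
$\langle D_x\rangle=0$, this is a contradiction. This proves (iv) and completes
the proof of the theorem.

To summarize, the four-state strong coupling phase of the Kagom\'e strip
spontaneously breaks the symmetry between the outer chains. It has an
exponentially low singlet and no spin gap at first order in the interblock
coupling, and it is distinct from the symmetric phase proposed in
Refs.~\cite{azaria,ps}. At fixed small $\ep$ the order is lost within $O(\ep)$ of
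$J=1/2$ and of $J=1$, so the strip has at least two phase transitions. With
alternating couplings, the singlet gap closes while the spin gap stays open, in a
model with only nearest-neighbour antiferromagnetic exchange.

These results have three limits. Our thresholds on $\eta$ are extremely small, and
the theorem does not reach the isotropic point $J=\ep=1$ or the full-strength
truncated Hamiltonian diagonalized in Ref.~\cite{ps}. We expect the spin gap in
(iii) to be exactly zero, but the bound allows a gap of higher order in $\ep$. We
also expect the closing in (iv) to be an Ising critical point with a gapless
singlet mode, but we have not excluded a first order transition.

\end{document}
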